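# Completeness of quantum collisional models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisional constructions give sufficient conditions for the complete positivity of master equations with a memory kernel. We prove a converse for kernels with rational Laplace transform. If the Choi matrix of the evolution is bounded below by a positive multiple of $\min(t^3,1)$, the evolution is, exactly and for all times, the marginal of a time independent Lindblad dynamics with a finite dimensional ancilla. The exponent three is optimal, and the conclusion can fail if the Choi matrix degenerates at a single positive time or asymptotically. When full rank noise sets in at the leading dissipative order, linear or quadratic, a unitary evolution interrupted by identical Poisson distributed collisions suffices. This yields a necessary and sufficient collisional characterization of complete positivity for all such kernels.

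## 1. Introduction

The semigroup evolutions of a finite quantum system are completely known: a generator leads to completely positive maps if and only if it has Lindblad form [1]. Master equations with a memory kernel are much less understood, and plausible kernels can violate positivity [2].

Collisional models are one of the main sources of well defined kernels. Extending earlier work [3], Vacchini obtained a closed equation from a family of intercollision evolutions, a collision channel and a waiting time distribution [4], and traced its structure back to the trajectories of a Lindblad dynamics [5]. The class was later enlarged through legitimate pairs [6], and through different operator orderings and modified renewal processes [7]. These results are sufficient conditions. A recent characterization [8] concerns a different requirement, complete positivity as a function of the whole history of states.

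A related question, raised in [5], is whether such evolutions are marginals of a Markovian dynamics. Budini constructed embeddings for waiting times and intercollision evolutions that are themselves generated by auxiliary Lindblad systems [9], and a derivation from repeated interactions was given in [10]. General analytic evolutions have dilations with a time dependent Hamiltonian [11], or with an infinite dimensional clock in a singular state [12]. For Gaussian baths, every physical correlation function that is a sum of exponentials has an exact representation by damped bosonic modes [13]. None of these results provides a finite dimensional, time independent model for a prescribed dynamical map.

In classical probability the analogous problem was solved by O'Cinneide [14], who characterized the waiting times generated by finite Markov chains. We borrow his invariant polytopes, and the Poisson expansion used in constructive proofs of his theorem [15]. Quantum realizations of classical processes in discrete time are studied in [16]. For quantum evolutions there is a new difficulty. The dynamics starts on the boundary of the set of channels, which is not a polytope, and information leaked at short times cannot be regained for later revivals. We overcome this difficulty under an optimal lower bound on the noise.

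## 2. Collisional models from memory kernels

We consider a system on $\mathcal H=\mathbb C^d$, with $\hbar=1$, whose evolution obeys

$$\dot\Lambda(t)=\mathcal K_0\Lambda(t)+\int_0^t d\tau\,\mathcal K(t-\tau)\Lambda(\tau),\qquad \Lambda(0)=\mathrm{id}. \tag{1}$$

We call *exponential polynomial* a finite sum of terms $t^ke^{zt}$ with constant coefficients. If $\mathcal K$ is one, the Laplace transform shows that $\Lambda$ is one too. Conversely, each exponential polynomial with $\Lambda(0)=\mathrm{id}$ solves such an equation. In particular this covers the collisional dynamics of [4,5],

$$\Lambda(t)=g(t)\mathcal F(t)+\int_0^t d\tau\, f(t-\tau)\mathcal F(t-\tau)\,\mathcal E\,\Lambda(\tau),\qquad g(t)=1-\int_0^t d\tau f(\tau), \tag{2}$$

whenever the waiting time distribution $f$ and the intercollision channels $\mathcal F$ are exponential polynomials. By channel we mean a completely positive trace preserving map.

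An evolution is *embeddable* if

$$\Lambda(t)\rho=\mathrm{Tr}_A\,e^{t\mathcal L}(\rho\otimes\sigma)\qquad(t\ge0) \tag{3}$$

for a state $\sigma$ of a finite dimensional ancilla and a Lindblad generator

$$\mathcal L\varrho=R\varrho+\varrho R^\dagger+\sum_jL_j\varrho L_j^\dagger,\qquad R+R^\dagger=-\sum_jL_j^\dagger L_j . \tag{4}$$

The generator has *Poisson form* if, for some channel $\mathcal E$,

$$\mathcal L=-i[H,\cdot\,]+\lambda(\mathcal E-\mathrm{id}). \tag{5}$$

This is the most elementary instance of Eq. (2), with unitary intercollision evolution and exponential waiting time.

To include situations such as pure dephasing, we fix a unital $*$-algebra $\mathfrak A$ of operators on $\mathcal H$. One may always take the algebra of all operators. Let $F_0=\mathbb 1,F_1,\dots$ be a basis of $\mathfrak A$, orthonormal for $\mathrm{Tr}(X^\dagger X')/d$. We consider maps

$$\Phi\rho=\sum_{a,b}\chi_{ab}(\Phi)\,F_a\rho F_b^\dagger \tag{6}$$

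with Hermitian Choi matrix $\chi(\Phi)$, so that complete positivity means $\chi(\Phi)\ge0$. The block with $a,b\ge1$ is denoted by $Y(\Phi)$. When auxiliary systems are present, the $F_a$ are replaced by $F_a\otimes|i\rangle\langle j|$. All maps constructed below are of this type. Their norm is the one induced by the trace norm.

Let $\mathcal D\rho$ be the average of $U\rho U^\dagger$ over the unitaries of $\mathfrak A$. These span $\mathfrak A$, hence $\chi(\mathcal D)>0$. The range of $\mathcal D$ commutes with $\mathfrak A$. Passing to adjoints one therefore finds, for every channel $\mathcal B$ from $\mathcal H\otimes\mathcal H_M$ to $\mathcal H$,

$$\mathcal D\mathcal B=\mathcal D\,\mathrm{Tr}_M . \tag{7}$$

Throughout we set $u=1-e^{-t}$. Our main result is the following.

**Theorem.** *Let $\Lambda$ be a trace preserving exponential polynomial with $\Lambda(0)=\mathrm{id}$. If for some $c>0$*

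$$\chi(\Lambda(t))\ge c\,\min(t^3,1)\qquad(t\ge0), \tag{8}$$

*then $\Lambda$ is embeddable. The generator can be taken in Poisson form if (i) $\chi(\Lambda(t))\ge c\min(t,1)$, or (ii) $\dot\Lambda(0)=-i[H_0,\cdot\,]$ with $H_0$ self-adjoint and $\chi(\Lambda(t))\ge c\min(t^2,1)$.*

Neither divisibility nor relaxation is assumed, so that strong revivals and undamped oscillations are allowed. For a dephasing qubit whose coherence is multiplied by $\varphi(t)$, one takes $\mathfrak A$ diagonal, and Eq. (8) reads $1-|\varphi(t)|\ge2c\min(t^3,1)$.

We note two consequences. The first needs no lower bound. For any trace and Hermiticity preserving solution of Eq. (1) with exponential polynomial kernel, set

$$\Lambda_\varepsilon(t)=(1-\varepsilon)\Lambda(t)+\varepsilon\,[\,\mathrm{id}+u(\mathcal D-\mathrm{id})\,]. \tag{9}$$

*Then $\Lambda(t)$ is completely positive for all $t$ if and only if, for every $0<\varepsilon<1$, the evolution $\Lambda_\varepsilon$ has an embedding in Poisson form.* Indeed, complete positivity gives $\chi(\Lambda_\varepsilon)\ge\varepsilon u\chi(\mathcal D)$, which is case (i), and the converse follows for $\varepsilon\to0$. Every well defined evolution of this kind is thus within $2\varepsilon$ of a finite collisional model, uniformly on the whole time axis.

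The second concerns Eq. (2), with $f$ and $\mathcal F$ exponential polynomials and $\mathfrak A$ the full algebra. Let $\mathcal F(t)$ be unital and $\chi(\mathcal E)>0$, so that $\mathcal E-\kappa\mathcal D$ is completely positive for some $\kappa>0$. Since $\mathcal F\mathcal D\Lambda=\mathcal D$, Eq. (2) gives

$$\chi(\Lambda(t))\ge\kappa\,[1-g(t)]\,\chi(\mathcal D). \tag{10}$$

The dynamics is therefore embeddable as soon as one of $f(0),\dot f(0),\ddot f(0)$ is nonzero. We shall see that this includes waiting times that no finite Lindblad system can generate.

Before turning to the proof, we observe that it suffices to obtain

$$\Lambda(t)=\mathcal O\,e^{t\mathcal L}\,\mathcal I, \tag{11}$$

with channels $\mathcal I$ and $\mathcal O$ to and from some finite dimensional space. To see this, write $\mathcal O=\mathrm{Tr}_A\,S\cdot S^\dagger$ with $S$ an isometry, and replace each operator $X$ in $\mathcal L$ by $SXS^\dagger$. In Eq. (5), add to $\mathcal E$ the Kraus operator $\mathbb 1-SS^\dagger$. If $I_k$ are Kraus operators of $\mathcal I$, the ancilla components of $SI_k$ are Kraus operators of $\Lambda(0)=\mathrm{id}$, hence multiples of $\mathbb 1$. Therefore $S(\mathcal I\rho)S^\dagger=\rho\otimes\sigma$, which is Eq. (3).

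## 3. Exact clocks from Poisson collisions

We first show that a time dependent channel can be applied exactly by reading an independent finite clock. The input space may include an auxiliary system.

**Lemma 1.** *Let $\mathcal X$ be a trace preserving exponential polynomial such that $\chi(\mathcal X(t))$ has a positive lower bound on every half line $t\ge\delta>0$. Suppose that for some integer $\nu\ge1$ and some $\kappa\ge0$*

$$\mathcal X(t)=\mathcal X(0)+t^\nu\Delta+O(t^{\nu+1}),\qquad\chi(\kappa\mathcal X(0)+\Delta)>0. \tag{12}$$

*Then $\mathcal X(t)\rho=\mathcal O(\rho\otimes e^{t\mathcal L}\sigma)$, with $\mathcal O$ a channel and $\mathcal L$ a finite dimensional generator in Poisson form.*

Being a bounded exponential polynomial, $\mathcal X$ splits as

$$\mathcal X(t)=P(\omega t)+\mathcal Z(t),\qquad P(\theta)=\sum_kP_k\,e^{ik\cdot\theta}.$$

Here the sum is over finitely many $k\in\mathbb Z^r$, the frequencies $\omega_1,\dots,\omega_r$ are rationally independent, and $\mathcal Z$ decays. By Kronecker's theorem every point of the torus is a limit of $\omega t$ along a sequence $t\to\infty$. Hence each $P(\theta)$ is a channel, $\chi(P(\theta))$ has a positive lower bound, and $\mathcal Z(t)$ annihilates the trace.

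To treat the decaying part, write $\mathcal Z(t)=\ell(e^{tG}z)$. Here $G$ is differentiation on the real span of $z=\mathcal Z$ and its derivatives, and $\ell$ is evaluation at zero. For large $\lambda_0$ the map $1+G/\lambda_0$ has spectral radius below one, so it is a strict contraction in a suitable norm. It therefore maps into itself a polytope approximating the unit ball. The vertices satisfy $(1+G/\lambda_0)v_i=\sum_j\Pi_{ji}v_j$ with $\Pi$ a stochastic matrix. For the Markov chain with generator $\lambda_0(\Pi-1)$, the mean of $v_i$ evolves with $e^{tG}$.

For the oscillating part we take $r$ clocks with $q$ levels [17], with Hamiltonian $\sum_j\omega_jn_j$ and states

$$|\theta\rangle=q^{-r/2}\sum_ne^{-in\cdot\theta}|n\rangle,\qquad\sigma_\theta=(1-q^{-1})|\theta\rangle\langle\theta|+q^{-r-1}\mathbb 1 .$$

The Hamiltonian shifts $\theta$ by $\omega t$. Consider the measurement $q^r|\phi\rangle\langle\phi|\,d\phi$, with $d\phi$ normalized. In the state $\sigma_\theta$ the mean of $e^{ik\cdot\phi}$ is $w_ke^{ik\cdot\theta}$, where $w_0=1$ and otherwise $w_k=(1-q^{-1})\prod_j(1-|k_j|/q)$ for $|k_j|<q$. Following a device from the factorization of trigonometric polynomials [18], we divide out these weights. On finding the outcome $\phi$ and the vertex $i$ we apply

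$$\sum_kw_k^{-1}P_k\,e^{ik\cdot\phi}+\beta\,\ell(v_i).$$

This is a channel if $q$ is large and $\beta>0$ is small. Let $\mathcal P(\sigma)$ be its average in the state $\sigma$ of both registers, extended linearly, and let $\mathcal C$ be their joint generator.

Choose $t_*>0$ so large that $e^{t_*G}z/\beta$ lies in the interior of the polytope. It is then the mean of a strictly positive distribution $\mu$. The state $\sigma_*=\sigma_{\omega t_*}\otimes\mu$ has full rank, and

$$\mathcal X(t)=\mathcal P(e^{t\mathcal C}\xi_0),\qquad\xi_0=e^{-t_*\mathcal C}\sigma_* .$$

The operator $\xi_0$ is Hermitian with unit trace, but need not be positive. To remove it, set $\xi_k=(1+\mathcal C/\lambda)^k\xi_0$ and $\pi_k(t)=e^{-\lambda t}(\lambda t)^k/k!$. A finite geometric series for the Laplace transform gives the identity

$$\mathcal X(t)=\sum_{k<K}\pi_k(t)\,\mathcal P(\xi_k)+\int_0^tds\,\lambda\pi_{K-1}(s)\,\mathcal P\big(e^{(t-s)\mathcal C}\xi_K\big). \tag{13}$$

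We take $K=\lceil\lambda t_*\rceil$ and show that for large $\lambda$ all terms are physical. The maps

$$\mathcal P(\xi_k)=\sum_j\binom kj\lambda^{-j}\mathcal X^{(j)}(0)$$

preserve the trace, and equal $\mathcal X(0)$ for $k<\nu$. For $\nu\le k\le\lambda\delta$ put $\epsilon_k=\nu!\binom k\nu\lambda^{-\nu}\le\delta^\nu$. Since $\binom kj\lambda^{-j}\le\epsilon_k\delta^{j-\nu}/j!$ for $j\geq\nu$, and $\mathcal X$ is entire,

$$\mathcal P(\xi_k)=(1-\kappa\epsilon_k)\,\mathcal X(0)+\epsilon_k\,[\kappa\mathcal X(0)+\Delta+O(\delta)],$$

uniformly in $k$ and $\lambda$. By Eq. (12) this is completely positive for a small $\delta$, which we now fix. As $\lambda\to\infty$, the difference $\xi_k-e^{k\mathcal C/\lambda}\xi_0$ tends to zero uniformly for $k\le K$. Hence for large $\lambda$ the maps $\mathcal P(\xi_k)$ with $\lambda\delta\le k<K$ are channels too. Moreover $\xi_K$ is a state, being close to $\sigma_*$.

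Eq. (13) now describes a collisional model. Collisions occur at rate $\lambda\ge\lambda_0$ and advance a counter, and the $K$-th one prepares $\xi_K$. From then on the clock Hamiltonian acts, and each collision applies $\Pi$ with probability $\lambda_0/\lambda$. The channel $\mathcal O$ applies $\mathcal P(\xi_k)$ if the counter shows $k<K$, and the measurement described above otherwise. This proves Lemma 1.

Cases (i) and (ii) of the Theorem follow at once. For $\mathcal X(0)=\mathrm{id}$, the inequality in Eq. (12) holds with large $\kappa$ whenever $Y(\Delta)>0$. In case (i) we take $\mathcal X=\Lambda$ and $\nu=1$. In case (ii), where Eq. (6) forces $H_0\in\mathfrak A$, we take $\mathcal X(t)=\Lambda(t)e^{-t\dot\Lambda(0)}$. Its Choi matrix is unitarily equivalent to that of $\Lambda(t)$ and $\dot{\mathcal X}(0)=0$, so the Lemma applies with $\nu=2$. It remains to let the system evolve with $H_0$ alongside the clock.

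## 4. Lindblad embedding from recoverable dynamics

In the general case the system has to dissipate before the clock is read. We need a dynamics that is accurate at short times and yet loses almost no information.

**Lemma 2.** *Let $\Lambda_1(t)$, $t\geq0$, be channels depending analytically on $t$ near zero, with $\Lambda_1(0)=\mathrm{id}$. There is $T>0$ such that for every $\eta>0$ one can find a finite dimensional Lindblad generator $\mathcal L$ and channels $\mathcal I,\mathcal O,\mathcal B(t)$ for which $\mathcal M(t)=e^{t\mathcal L}\mathcal I$ converges as $t\to\infty$ and*

$$\|\mathcal O\mathcal M(t)-\Lambda_1(t)\|\le\eta t^3\quad(t\le T/2),\qquad\|\mathcal B(t)\mathcal M(t)-\mathrm{id}\|\le\eta\quad(t\ge0). \tag{14}$$

*The recovery channel $\mathcal B(t)$ is continuous, and constant for $t\ge T$.*

Let us first deduce the Theorem. By Eq. (8),

$$\Lambda_1=(1+pu^3)\Lambda-pu^3\mathcal D$$

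consists of channels for a small $0<p\le1/2$. We apply Lemma 2 to it, put $\alpha=(1-u^3)^m$, and consider the remainder

$$\Xi=\Lambda-\alpha\,\mathcal O\mathcal M=(1-\alpha-\alpha pu^3)\Lambda+\alpha pu^3\mathcal D+\alpha(\Lambda_1-\mathcal O\mathcal M).$$

The first coefficient is at least $(1-\alpha)/2$, and the last term has norm at most $2\alpha$. We fix $m$ so large that the first term dominates the last for $t\ge T/2$. For $t\le T/2$ the second term dominates the last if $\eta$ is small. Thus

$$\chi(\Xi(t))\ge c'\min(t^3,1),\qquad\|\Xi(t)\|\le C\min(t^3,1), \tag{15}$$

with positive constants that do not depend on $\eta$.

The map $\mathcal N=\mathcal B\mathcal M$ is within $\eta$ of the identity, so $\mathcal G=\mathcal N^{-1}\mathcal B$ is a trace preserving left inverse of $\mathcal M$. By Eq. (15) we can fix $\eta$ so small that $\Xi\mathcal N^{-1}-\kappa'\min(t^3,1)\mathcal D$ is completely positive for some $\kappa'>0$. Composing with $\mathcal B$ and using Eq. (7), we obtain for some $c''>0$

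$$\chi(\Xi\mathcal G)\ge c''\min(t^3,1). \tag{16}$$

We next replace $\mathcal G$ by an exponential polynomial that is still an exact left inverse. Since $\mathcal G$ is continuous in $u\in[0,1]$, it has a Bernstein polynomial $\mathcal G_1$ within any distance $\epsilon<1$. This polynomial preserves the trace and agrees with $\mathcal G$ at $u=1$. The exponential polynomial $\mathcal Q=\mathrm{id}-\mathcal G_1\mathcal M$ thus annihilates the trace and obeys $\|\mathcal Q(t)\|\le\min(\epsilon,C_1e^{-bt})$ with $b>0$. Set

$$\tilde{\mathcal G}(t)=\sum_{j<l}\mathcal Q(t)^j\,\mathcal G_1(t)+\mathcal Q(t)^l\,\mathcal G(0)\,e^{-t\mathcal L}. \tag{17}$$

This map preserves the trace, and $\tilde{\mathcal G}\mathcal M=\mathrm{id}$ by telescoping. For an integer $l_0\ge\|\mathcal L\|/b$ and $l\ge l_0$, the last term is bounded by $\epsilon^{l-l_0}C_1^{l_0}\|\mathcal G(0)\|$ at all times. Taking first $\epsilon$ small and then $l$ large, we make $\tilde{\mathcal G}$ uniformly as close to $\mathcal G$ as we wish. In view of the second bound in Eq. (15), Eq. (16) then holds for $\tilde{\mathcal G}$ with $c''/2$.

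We arrive at the exact identity

$$\Lambda(t)=\mathcal X(t)\,e^{t\mathcal L}\,\mathcal I,\qquad\mathcal X=\alpha\,\mathcal O+\Xi\tilde{\mathcal G}. \tag{18}$$

Here $\mathcal X$ is a trace preserving exponential polynomial. Since $\alpha=1-mt^3+O(t^4)$, it satisfies the hypotheses of Lemma 1 with $\nu=3$ and $\kappa=m$. Running the resulting clock alongside $e^{t\mathcal L}$ gives Eq. (11), and hence the Theorem.

We now prove Lemma 2 in three steps.

*A time dependent generator.* An analytic Hermitian matrix has analytic eigenvalues and orthonormal eigenvectors [19], a fact applied to dilations in [11,12]. Near zero, each eigenvalue of $\chi(\Lambda_1(t))$ either vanishes identically or is $t^k$ times a positive analytic function. Separating even and odd $k$ gives

$$\Lambda_1(t)\rho=\mathrm{Tr}_E\big[V\rho V^\dagger+t\,W\rho W^\dagger\big],$$

where $V(t),W(t):\mathcal H\to\mathcal H\otimes\mathcal H_E$ are analytic and occupy orthogonal sectors of $\mathcal H_E$. With $B=W^\dagger W$ we have $V^\dagger V=\mathbb 1-tB$. We choose $T\le1/2$ such that this representation holds on $[0,T]$ with $tB\le1/2$.

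The idea is to replace the explicit factor $t$ by a binomial frequency $n/N$. For $n=0,\dots,N$ let

$$p_n=\binom Nn t^n(1-t)^{N-n},\qquad a_n=V+\sqrt{n/N}\,W,\qquad e_n=a_n^\dagger a_n=\mathbb 1+\Big(\frac nN-t\Big)B\ge\frac12,$$

and consider

$$\varrho(t)=\sum_np_n\,a_n\rho a_n^\dagger\otimes|n\rangle\langle n| . \tag{19}$$

Its system marginal is exactly $\Lambda_1(t)\rho$. We set $\mathcal I\rho=\varrho(0)$ and take for $\mathcal O$ the partial trace. The channel $\mathcal B(t)$ reads $n$ and undoes the isometry $a_ne_n^{-1/2}$ on its range, acting as $\mathrm{Tr}_E$ on the complement. It sends $\varrho(t)$ to $\sum_np_ne_n^{1/2}\rho e_n^{1/2}=\rho+O(N^{-1/2})$.

We claim that Eq. (19) almost solves a Lindblad equation. The rates $\gamma_n=(N-n)/(1-t)$ satisfy

$$\dot p_n=\gamma_{n-1}p_{n-1}-\gamma_np_n,\qquad t\gamma_{n-1}p_{n-1}=np_n,\qquad\sum_n\gamma_np_n=N, \tag{20}$$

where terms containing $p_{-1}$ or $\gamma_N$ are absent. Put $D=(1-t)\dot B-B$, $Z_n=e_n^{-1}D/(2N)$ and $Q_n=Z_n^\dagger e_nZ_n$, and define

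$$j_n=\sqrt{\gamma_n}\,a_{n+1}(\mathbb 1+tZ_{n+1}),\qquad b_n=\dot a_n-a_n\Big(\frac{\gamma_n}2+nZ_n+\frac{\gamma_nt^2}2e_n^{-1}Q_{n+1}\Big).$$

Then

$$a_n^\dagger b_n+b_n^\dagger a_n+j_n^\dagger j_n=\Big(\dot e_n+\frac{\gamma_n}NB\Big)-\frac{n-\gamma_nt}N\,D=0, \tag{21}$$

since both terms equal $(n/N-t)D/(1-t)$. With the left inverse $a_n^+=e_n^{-1}a_n^\dagger$, set

$$J_n=j_na_n^+,\qquad R_n=b_na_n^+-(b_na_n^+)^\dagger(\mathbb 1-a_na_n^+).$$

These obey $J_na_n=j_n$, $R_na_n=b_n$ and, by Eq. (21), $R_n+R_n^\dagger=-J_n^\dagger J_n$. The operators $R=\sum_nR_n\otimes|n\rangle\langle n|$ and $L_n=J_n\otimes|n+1\rangle\langle n|$ therefore define a Lindblad generator $\mathcal L(t)$, smooth on $[0,T]$.

By Eq. (20), the terms of order zero and one in $Z_n$ cancel in $\mathcal L(t)\varrho-\dot\varrho$. What remains in the $n$-th block is

$$t^2a_n\Big[\gamma_{n-1}p_{n-1}Z_n\rho Z_n^\dagger-\tfrac12\gamma_np_n\big(e_n^{-1}Q_{n+1}\rho+\rho Q_{n+1}e_n^{-1}\big)\Big]a_n^\dagger .$$

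Since $Z_n=O(1/N)$ uniformly, the total trace norm is $O(t^2/N)$. By Duhamel's formula, the true solution differs from Eq. (19) by $O(t^3/N)$. We fix $N$ large.

*Removing the time dependence.* We show that any Lindblad evolution with smooth operators on $[0,T]$ is the marginal of a time independent one, up to an arbitrarily small multiple of $t^3$. The function $y=\sin t\cos t$ is a smooth coordinate on $[0,T]$. With $L_j=L_j(0)$ we can write

$$L_j(t)=L_j+\delta_j(y),\qquad R(t)=R(0)-\sum_j\Big(L_j^\dagger\delta_j+\tfrac12\delta_j^\dagger\delta_j\Big)-i\,u\,h_1-i\,y^2h_2(y). \tag{22}$$

Here $h_1$ and $h_2$ are Hermitian, $\delta_j=y\delta_j'(0)+y^2r_j(y)$, and $r_j,h_2$ are continuous. Replacing $r_j$ and $h_2$ by nearby polynomials, the latter Hermitian, preserves the Lindblad form. It changes the generator by a small multiple of $t^2$, so we may assume that they are polynomials.

To eliminate the term with $h_1$, we add $N_1$ classical bits, each flipping once at unit rate, and replace $u$ by the fraction of flipped bits. The fluctuation of this fraction has mean zero and variance at most $t/N_1$. Iterating Duhamel's formula twice, the first order term averages to zero and the remainder is at most $2\|h_1\|^2t^3/N_1$. The new terms are time independent, so on the enlarged space Eq. (22) holds with $h_1=0$.

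We then add $N_2$ qubits with generator $\mathcal C=-i[\sum_i\sigma_y^{(i)},\cdot\,]$. Their free state is $\psi(t)=(\cos t|0\rangle+\sin t|1\rangle)^{\otimes N_2}$. The operator $x=N_2^{-1}\sum_i|0\rangle\langle1|^{(i)}$ satisfies

$$\|x\|\le1,\qquad\|(x-y)\psi\|=\frac{\sin^2t}{\sqrt{N_2}},\qquad\|(x^\dagger-y)\psi\|=\frac{\cos^2t}{\sqrt{N_2}} .$$

By telescoping, for fixed $k,l\ge1$,

$$\begin{aligned}\|(x^k-y^k)\psi\|&=O(t^2/\sqrt{N_2}),\\ \|(x^{\dagger l}x^k-y^{k+l})\psi\|&=O(t/\sqrt{N_2}),\\ \langle\psi|x^{\dagger l}x^k|\psi\rangle-y^{k+l}&=O(t^2/\sqrt{N_2}).\end{aligned} \tag{23}$$

We substitute $x$ for $y$ with the ordering familiar from cascaded systems [20]:

$$\hat L_j=L_j+\delta_j(x),\qquad\hat R=R(0)-\sum_j\Big(L_j^\dagger\delta_j(x)+\tfrac12\delta_j(x)^\dagger\delta_j(x)\Big)-\tfrac i2\,x^\dagger\big[h_2(x)+h_2(x)^\dagger\big]x .$$

These operators satisfy Eq. (4) and define a generator $\hat{\mathcal L}$ whose norm is bounded independently of $N_2$.

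Let $\varrho(s)$ now denote the solution for Eq. (22), and let

$$\zeta(s)=\big(\hat{\mathcal L}-\mathcal L(s)\big)\big(\varrho(s)\otimes|\psi(s)\rangle\langle\psi(s)|\big).$$

No power of $x^\dagger$ occurs in $\hat L_j$ or $\hat R$ without a factor $x$ on its right. By Eq. (23), $\zeta(s)$ therefore has norm $O(s/\sqrt{N_2})$, while its partial trace over the qubits is $O(s^2/\sqrt{N_2})$. The error of the marginal is the partial trace of $\int_0^tds\,e^{(t-s)(\hat{\mathcal L}+\mathcal C)}\zeta(s)$. Moreover $\|e^{\tau(\hat{\mathcal L}+\mathcal C)}-e^{\tau\mathcal C}\|\le\tau\|\hat{\mathcal L}\|$, and $e^{\tau\mathcal C}$ drops out of the partial trace. The error is thus bounded by a constant times

$$N_2^{-1/2}\int_0^tds\,[s^2+(t-s)s]=\frac{t^3}{2\sqrt{N_2}} .$$

*Stopping the evolution.* We now have both estimates of Eq. (14) on $[0,T]$ with a time independent generator $\mathcal L'$, where $\mathcal O$ and $\mathcal B$ discard the added registers. We finally add a counter with $k$ steps of rate $k/T$, which switches $\mathcal L'$ off at its random completion time $\tau$. The resulting $\mathcal M(t)$ converges. For $t\le T/2$ the additional error is at most twice

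$$\mathrm{Prob}(\tau\le t)\le t^3\,\big(\mathbb E\,\tau^{-6}\big)^{1/2}\,\mathrm{Prob}(\tau\le T/2)^{1/2}.$$

If we keep $\mathcal B(t)=\mathcal B(T)$ for $t\ge T$, the additional recovery error is at most $\|\mathcal L'\|\,\mathbb E|\tau-T|$ at all times. As $k\to\infty$ we have $\mathbb E\,\tau^{-6}\to T^{-6}$ and $\mathbb E|\tau-T|\to0$. This proves Lemma 2.

## 5. Obstructions from quantum trajectories

One might expect every completely positive exponential polynomial to be embeddable. We show that this is false, and that Eq. (8) cannot be dropped at short, intermediate or long times. All examples refer to a qubit with the full algebra and the Pauli basis.

*The exponent three is optimal.* With $K=\mathbb 1-iu^2\sigma_z$, consider the channels

$$\Lambda(t)\rho=(1-u^4)^2K\rho K^\dagger+\big[1-(1-u^4)(1-u^8)\big]\mathcal D\rho . \tag{24}$$

They satisfy $\chi\ge u^4/4$, $Y=O(t^4)$ and $\ddot\Lambda(0)=-2i[\sigma_z,\cdot\,]$. However, an embeddable evolution with $Y=O(t^4)$ must have $\ddot\Lambda(0)=0$, a fact close in spirit to the no-programming theorem [21].

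To prove this, purify the ancilla state to $|0\rangle$ and let $\iota\psi=\psi\otimes|0\rangle$. Call an operator from $\mathcal H$ to $\mathcal H\otimes\mathcal H_A$ trivial if it has the form $\mathbb 1\otimes|v\rangle$. In the trajectory expansion used in [5], the amplitudes are

$$e^{tR}\iota,\qquad e^{(t-s)R}L_je^{sR}\iota,\qquad e^{(t-s)R}L_ke^{(s-s')R}L_je^{s'R}\iota,\quad\dots$$

Up to normalization, $\mathrm{Tr}\,Y$ is the sum and time integral of the squared Hilbert–Schmidt distances of these amplitudes from the trivial operators. Each contribution is nonnegative, hence $O(t^4)$.

The first contribution forces $R\iota$ to be trivial. The second does so for $L_j\iota$ at order $t$, and then for both $RL_j\iota$ and $L_jR\iota$ at order $t^3$. The third does so for $L_kL_j\iota$. All terms of $\ddot\Lambda(0)\rho=\mathrm{Tr}_A\mathcal L^2(\iota\rho\iota^\dagger)$ are then multiples of $\rho$, except possibly $\iota^\dagger R^2\iota\,\rho$ and its adjoint. But by Eq. (4)

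$$\iota^\dagger R^2\iota=-(R\iota)^\dagger R\iota-\sum_j(L_j\iota)^\dagger L_jR\iota$$

is also a multiple of $\mathbb 1$. Trace preservation gives $\ddot\Lambda(0)=0$, so Eq. (24) is not embeddable.

*A single zero can prevent an embedding.* On exponential polynomials, the rule $\partial(t^ke^{zt})=kt^{k-1}e^{zt}$ defines a derivation. Let $p(t)=\mathrm{Tr}(E\,e^{t\mathcal L}\varrho)$ with $E,\varrho\ge0$ and $\mathcal L$ as in Eq. (4), where the constraint on $R+R^\dagger$ may be dropped. We claim that for $t_0>0$

$$p(t_0)=0\quad\Longrightarrow\quad(\partial p)(t_0)=0 . \tag{25}$$

Indeed, $\varrho_I(t)=e^{-tR}(e^{t\mathcal L}\varrho)e^{-tR^\dagger}$ has a positive semidefinite derivative. A vector annihilated by $\varrho_I(t_0)$ is thus annihilated on $[0,t_0]$, and by analyticity at all times (compare [22]). With $P_0$ the support projection of $\varrho_I(t_0)$ and $A(t)=E^{1/2}e^{tR}P_0$, we have $p=\mathrm{Tr}(A\varrho_IA^\dagger)$. Now $p(t_0)=0$ implies $A(t_0)=0$, and Eq. (25) follows from the Leibniz rule.

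The function $h(t)=1-te^{1-t}$ takes values in $[0,1]$ and vanishes only at $t=1$, where $\partial h=-1$. Consider the Pauli channels with weights

$$p_x=p_y=u/4,\qquad p_z=uh/4,\qquad p_0=1-p_x-p_y-p_z . \tag{26}$$

They satisfy Eq. (8) outside any neighbourhood of $t=1$. In an embedding, $p_z$ would be the probability of a Bell state of the system and a spectator qubit, and would have to obey Eq. (25). It does not.

The same argument applies to the waiting time distribution $f\propto e^{-t}h(t)$. It cannot be the detection statistics of a finite Lindblad system, so it is out of reach of the construction in [9]. Since $f(0)>0$, the averaged dynamics is nevertheless embeddable under the conditions leading to Eq. (10).

*Strict positivity at all finite times is not enough.* The Motzkin form $M(a,b,c)=a^4b^2+a^2b^4+c^6-3a^2b^2c^2$ is nonnegative but is not a sum of squares of polynomials [23]. With rationally independent $\omega_j$, replace $p_z$ in Eq. (26) by

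$$p_z=\frac u{16}\big[M(\sin\omega_1t,\sin\omega_2t,\sin\omega_3t)+e^{-t}\big].$$

Now Eq. (8) holds on every bounded interval. Every trajectory of a finite dimensional Lindblad equation approaches a unitary orbit $e^{-itH}\varrho_\infty e^{itH}$ of a state [24]. In an embedding, the nondecaying part of $p_z$ would thus be $\|E^{1/2}e^{-itH}\varrho_\infty^{1/2}\|_2^2$, a sum of squared moduli of trigonometric polynomials.

Choose a $\mathbb Q$-linear map $\varpi:\mathbb R\to\mathbb Q^3$ sending the $\omega_j$ to the standard basis. The substitution $e^{i\lambda t}\mapsto e^{i\varpi(\lambda)\cdot\theta}$ respects products and conjugation. It expresses $M(\sin\theta_1,\sin\theta_2,\sin\theta_3)$ as a sum of squared moduli of analytic functions of $\theta$. The lowest order Taylor terms would then make $M$ a sum of squares, which is impossible.

## 6. Conclusions and outlook

We have shown that collisional models, introduced as a source of examples, are complete for memory kernels with rational Laplace transform once a finite ancilla is allowed. Every completely positive solution is the marginal of a unitary evolution with Poisson collisions, up to an arbitrarily small admixture of noise. Under Eq. (8) a finite Lindblad embedding exists with no admixture at all. This answers the embedding question of [5] for all such evolutions, whether or not they stem from a renewal process.

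Eq. (8) is optimal as a power law bound, but it is not necessary, as unitary evolutions show. Deciding exact embeddability for degenerate evolutions, for instance those relaxing to a pure state, remains open, and the examples above show that algebraic conditions enter. We have also made no attempt to keep the ancilla small. Its minimal dimension would be a natural measure of the memory needed to produce a given dynamics.
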